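# Extensive Unstable Dimension Variability in the Lorenz '96 Model: Heteroclinic Cycles, Unstable Periodic Orbits, and Lyapunov Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of directions in which a chaotic system amplifies errors can change from one periodic orbit to another. This unstable dimension variability excludes uniform hyperbolicity. In the Lorenz '96 model it has been observed numerically for particular parameters, along with a tendency of more energetic orbits to be unstable in more directions. We prove that it occurs and that it is extensive. For all sufficiently large forcing and all sufficiently large numbers of sites $J$ divisible by four, one transitive invariant set contains periodic orbits whose unstable dimensions differ by at least $cJ$. At least $cJ$ finite-time Lyapunov exponents change sign on this set, however long the averaging time. Along the orbits we construct, the unstable dimension exceeds $J/2$ by an amount asymptotically proportional to the square root of the energy. The proofs use no computer assistance. The set lies in the global attractor, but we do not show that typical trajectories visit it.

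## 1 Introduction

On a transitive uniformly hyperbolic set, all periodic orbits have the same number of unstable dimensions. Abraham and Smale [1] showed in 1970 that orbits with different unstable dimensions can be tied together persistently. The phenomenon was later named unstable dimension variability (UDV) [2]. It is associated with finite-time Lyapunov exponents (FTLEs) of fluctuating sign and with the loss of shadowing [3].

### 1.1 Rigorous Results Beyond Uniform Hyperbolicity

Proofs of UDV mostly concern systems built for the purpose, such as diffeomorphisms with blenders [4] or piecewise-linear maps [5]. Computer-assisted proofs now verify blenders and robust transitivity for explicit maps [6, 7]. For coupled chaotic units, Lai et al. [8] identified a mechanism that we also use: orbits inside a symmetry-invariant subspace can differ in their transverse stability.

### 1.2 Unstable Periodic Orbits in Geophysical Models

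For fluid models, the evidence comes from computed unstable periodic orbits (UPOs) [9, 10]. The Lorenz '96 (L96) model [11] is

$$\dot X_j=(X_{j+1}-X_{j-2})X_{j-1}-X_j+F,\qquad j\in\mathbb Z/J\mathbb Z, \tag{1}$$

with energy $E=\frac12\sum_jX_j^2$. For $J=F=8$, Saiki, Sanjuán and Yorke [12] found UPOs with one, two and three unstable dimensions.

The closest work to ours is that of Maiocchi, Lucarini, Gritsun and Sato [13]. For $J=20$ and $F=5$ they found unstable dimensions from 2 to 9, several FTLEs fluctuating about zero, and higher energy on the more unstable orbits. We know of no published proof of UDV for (1), or of its scaling with $J$.

### 1.3 This Work: Strategy and Main Results

Let $\mathrm{UD}(\gamma)$ be the number of positive Lyapunov exponents of a periodic orbit $\gamma$. The $j$-th FTLE is $\tau^{-1}$ times the logarithm of the $j$-th singular value of the tangent propagator over a window of length $\tau$.

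**Theorem 1.** *There are constants $a,b>0$ with the following property. For every $\delta>0$ there is $n_0$, and for every $n_1>n_0$ there are $F_0,J_0$, such that the following holds whenever $F\ge F_0$, $J\ge J_0$ and $4\mid J$. The model (1) has a compact transitive invariant set $\Lambda$ with dense periodic orbits. It contains periodic orbits $\gamma_n^F$, $n_0\le n\le n_1$, on which*

$$\left|\frac{\mathrm{UD}(\gamma_n^F)}J-\frac12-\frac an\right|\le\frac\delta n,\qquad \left|\frac1F\sqrt{\frac{2E}J}-\frac bn\right|\le\frac\delta n .$$

**Theorem 2.** *There are $c,F_0,J_0>0$ such that, whenever $F\ge F_0$, $J\ge J_0$ and $4\mid J$, the model (1) has a compact transitive invariant set $\Lambda$ with two properties.*

1. *It contains two periodic orbits whose unstable dimensions differ by at least $cJ$. In particular, the nonwandering set of (1) is not hyperbolic.*
2. *There is a set $\mathcal J$ of at least $cJ$ consecutive indices such that, for every sufficiently large $\tau$, every dense forward orbit in $\Lambda$ has arbitrarily late windows on which all FTLEs indexed by $\mathcal J$ exceed $cF$, and arbitrarily late windows on which they are all below $-cF$.*

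The order $J$ is the largest possible.

We construct the orbits near a heteroclinic cycle of the inviscid four-site model, of the kind studied by Bykov [14] and by Labouriau and Rodrigues [15]. We then count their unstable Bloch waves on the full lattice. The count borrows ideas from the stability theory of long-period waves [16] and from modulation theory [17].

Section 2 sets up the equations, Section 3 constructs the UPOs, and Section 4 counts their unstable directions. Section 5 proves the theorems and Section 6 discusses their scope. Appendix A establishes the heteroclinic cycle.

## 2 The Lorenz '96 Model at Strong Forcing

Put $X=Fu$ and $\epsilon=1/F$, and multiply time by $F$. Then

$$\dot u=B(u)+\epsilon(\mathbf 1-u),\qquad B(u)_j=(u_{j+1}-u_{j-2})u_{j-1}. \tag{2}$$

For $4\mid J$, the states $u_j=m+(-1)^js+i^jz+(-i)^j\bar z$ form an invariant subspace [18]. On it, at $\epsilon=0$,

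$$\dot m=2s^2-2|z|^2,\qquad \dot s=-2ms+2\operatorname{Re}[(1-i)z^2],\qquad \dot z=(1+i)(mz-s\bar z). \tag{3}$$

Write $\langle\cdot\rangle$ for the average over $j$. The flow (3) preserves the sphere $\langle u_j^2\rangle=m^2+s^2+2|z|^2=1$ and its volume. It commutes with the shift $S(m,s,z)=(m,-s,iz)$ and is reversed by $R(m,s,z)=(-m,-s,z)$.

On the sphere, the equilibria $O_\pm=\pm\mathbf 1$ are saddle-foci, with two-dimensional manifolds $W^u=W^u(O_+)$ and $W^s=W^s(O_-)$. The orbit

$$m=\tanh 2t,\qquad s=\operatorname{sech}2t,\qquad z=0 \tag{4}$$

leads from $O_-$ to $O_+$.

Perturbations on the full lattice split into Bloch waves $e^{iqj}w_j$, where $w_j=\sum_{l=0}^3v_li^{lj}$ and $q\in(-\pi/4,\pi/4]\cap 2\pi\mathbb Z/J$. Set

$$(\hat u_0,\hat u_1,\hat u_2,\hat u_3)=(m,z,s,\bar z),\qquad \mu_l(q)=i^le^{iq}-(-1)^le^{-2iq}.$$

The tangent equation is $\dot v=(L_q-\epsilon)v$, with

$$(L_qv)_l=\sum_{k+k'\equiv l\ (4)}\left[i^{-k'}\mu_k(q)+i^{-k}e^{-iq}\mu_{k'}(0)\right]\hat u_{k'}v_k . \tag{5}$$

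The diagonal entries are $m\mu_l(q)$, and their sum is zero.

For $\epsilon=0$, energy is conserved locally, with flux $u_{j-1}u_ju_{j+1}$. Hence $\eta=\langle u_jw_j\rangle/(iq)$ satisfies

$$\dot\eta=\frac{1-e^{-iq}}{iq}\left\langle e^{-iq}w_{j-1}u_ju_{j+1}+u_{j-1}w_ju_{j+1}+e^{iq}u_{j-1}u_jw_{j+1}\right\rangle . \tag{6}$$

Write $w=iq\eta u+w^\parallel$. The system for $(\eta,w^\parallel)$ is holomorphic through $q=0$. At $q=0$, the vector $w^\parallel$ solves the tangent equation on the sphere, and $\dot\eta=d\Phi(w^\parallel)$. Here $\Phi=\langle u_{j-1}u_ju_{j+1}\rangle$, so $\Phi(O_\pm)=\pm1$.

## 3 Construction of the Unstable Periodic Orbits

### 3.1 A Heteroclinic Cycle

**Lemma 3.** *The manifolds $W^u$ and $W^s$ share an orbit along which they are transverse or have contact of finite order.*

The proof is in Appendix A.

We next describe the passage along (4). Near $O_\pm$, the two manifolds are graphs $s=H_\pm(z)=O(|z|^2)$, even in $z$. In a thin tube $|z|\le z_0$, put $\tilde s=s-H(m,z)$, where $H$ interpolates between $H_\pm$ by a cutoff in $m$. Then

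$$\frac d{dt}\log|\tilde s|=-2m+O(|z|^2),\qquad \frac d{dt}\log z=(1+i)(m-\tilde s\bar z/z)+O(|z|^2). \tag{7}$$

Let $\Sigma^\pm$ be the sections $|z|=z_0$ near $O_\pm$. An orbit on the local manifold satisfies $z\sim e^{i\varphi\pm(1+i)(t-t^\pm)}$ as $t\to\mp\infty$. Along it, an infinitesimal $\tilde s$ behaves as $\theta e^{\mp2(t-t^\pm)}$. These formulas define the times $t^\pm$ and smooth coordinates $(\varphi,\theta)$ on $\Sigma^\pm$. The angle $\varphi$ depends only on $z$, and $\theta$ is $\tilde s$ times a positive function of $\varphi$. The shift acts by $(\varphi,\theta)\mapsto(\varphi+\pi/2,-\theta)$. For $\theta>0$, write $\theta=e^{-2T}$.

**Lemma 4.** *As $T\to\infty$, the passage $(\varphi,T)\mapsto(\varphi',T')$ from $\Sigma^-$ to $\Sigma^+$ satisfies, in $C^1$,*

$$T'=T+g(\alpha)+o(1),\qquad \varphi'=\varphi+g(\alpha)-\psi(\alpha)+o(1),\qquad \alpha=\varphi-T.$$

*Here $|\psi|<\pi/2$ and*

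$$e^{-g-i\psi}=A+A_1e^{-2i\alpha},\qquad A=\frac{\cosh(\sqrt3\pi/2)}{\cosh(\pi/2)},\qquad |A_1|^2=A^2-1 .$$

*Proof.* Near $O_\pm$, use the coordinates $(\log\tilde s,\log z)$. The vector field is a constant plus a remainder which, with its derivatives, is $O(\tilde s+|z|^2)$. The integral of this remainder along a passage is bounded independently of $T$.

By Gronwall's inequality, we make an error $O(e^{-T})$ in $C^1$ if we drop the terms containing $\tilde s$ during the first and last $T/2$ time units, and the terms $O(|z|^2)$ in between. At the two ends of the middle stretch, $Y=z\tilde s^{(1+i)/2}$ therefore equals $e^{i\varphi-(1+i)T}$ and $e^{i\varphi'-(1+i)T'}$, up to factors $1+o(1)$.

On the middle stretch, $\dot Y=-(1+i)s^{1+i}\bar Y$ along (4). Eliminating $\bar Y$ and putting $\xi=(1+m)/2$, as in the Rosen–Zener problem [19], gives

$$\xi(1-\xi)Y_{\xi\xi}+(1-i)(\tfrac12-\xi)Y_\xi-\tfrac12Y=0 .$$

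This equation is hypergeometric, with upper parameters $i(-1\pm\sqrt3)/2$ and lower parameter $(1-i)/2$. Thus $Y(+\infty)=AY(-\infty)+A_1\bar Y(-\infty)$, where Gauss's formula gives

$$A=\left|\Gamma\!\left(\tfrac{1+i}2\right)\right|^2\Big/\left|\Gamma\!\left(\tfrac{1+i\sqrt3}2\right)\right|^2 .$$

This is the stated value. The equation for $Y$ preserves area, so $A^2-|A_1|^2=1$. ∎

As $\alpha$ varies, $(g,\psi)$ traces the curve $\cosh g=A\cos\psi$. Differentiation gives

$$\psi_\alpha=1-e^{2g},\qquad (g-\psi)_\alpha=2e^gD,\qquad D=\sinh g+A\sin\psi . \tag{8}$$

We have $\cosh(\pi/2)<A<4$. Therefore $g-\psi$ takes every value in $[0,\pi/2]$ at a point with $g,\psi>0$, and there $D>0$. Changing both signs gives every value in $[-\pi/2,0]$, with $D<0$.

**Lemma 5.** *The manifolds $W^u$ and $W^s$ meet transversally along some orbit $\Gamma$.*

*Proof.* Suppose the contact in Lemma 3 is tangential. Then the trace of $W^u$ on $\Sigma^-$ contains a curve $\theta\sim c_0(\varphi-\varphi_0)^k$ with $c_0\neq0$. The trace of $W^s$ on $\Sigma^+$ contains a similar curve at an angle $\varphi_1$.

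By applying powers of $S$ to each curve, we may assume that both have a branch in $\theta>0$ and that $|\varphi_1-\varphi_0|\le\pi/2$. On these branches the angles, as functions of $T$ and $T'$, tend to constants in $C^1$. By Lemma 4, the image of the first branch meets the second where

$$(g-\psi)(\varphi_0-T)=\varphi_1-\varphi_0+o(1).$$

By (8), this equation has arbitrarily large simple roots. ∎

From now on, $\varphi_1$ and $\varphi_0$ are the angles at which $\Gamma$ first leaves $\Sigma^+$ and last enters $\Sigma^-$. Put

$$g_\Gamma=\lim_{L\to\infty}\int_{t^+-L}^{t^-+L}m(\Gamma(t))\,dt .$$

Replacing $\Gamma$ by $R\Gamma$ changes the sign of $g_\Gamma$, so we may assume $g_\Gamma\ge0$.

Choose an integer $l_0$ with $\Delta=\varphi_1+l_0\pi/2-\varphi_0\in[0,\pi/2]$. Choose $\alpha_0$ at which $g-\psi=\Delta$ and $g,\psi>0$. Unless an argument is shown, $g,\psi,D$ are now evaluated at $\alpha_0$. Define $\sigma=\sinh g/D$ and $\chi=\cosh g/D$. Then

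$$0<\sigma<1,\qquad |5\sigma-1|=\frac{|4\sinh g-A\sin\psi|}{D}\le4\chi . \tag{9}$$

### 3.2 Periodic Orbits of the Inviscid Flow

**Proposition 6.** *For all large $n$, the flow (3) has a saddle periodic orbit $\gamma_n$ on the sphere. Modulo $S^{l_0}$, it follows $\Gamma$ and (4) once per cycle, with $T=T_n=\varphi_0-\alpha_0+\pi n+o(1)$. Every $W^u(\gamma_n)$ meets every $W^s(\gamma_{n'})$ transversally. The time average of $m$ on $\gamma_n$ is*

$$\bar m_n=\frac{b+o(1)}n,\qquad b=\frac{g+g_\Gamma}{2\pi}>0 .$$

*Proof.* Compose the passage, the shift $S^{-l_0}$, and the transition along $\Gamma$. By transversality, the two angles in the last transition are smooth functions of the two values of $\theta$. Orbits of the composite map therefore correspond to sequences satisfying

$$(g-\psi)(\varphi_0-T^{(i)})=\Delta+o(1),\qquad T'^{(i)}=T^{(i)}+g(\varphi_0-T^{(i)})+o(1).$$

The remainders involve only neighbouring indices, and they are uniformly $C^1$-small when all the $T^{(i)}$ are large.

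This is an anti-integrable limit [20]. By (8) and the contraction principle in $\ell^\infty$, every sequence $(n_i)$ of large integers gives a unique solution near $T^{(i)}=\varphi_0-\alpha_0+\pi n_i$. The linearisation is invertible on $\ell^\infty$, and the dependence on distant $n_i$ decays exponentially.

Constant sequences give the $\gamma_n$, and the sequences $\dots nnn\,n'n'n'\dots$ give connecting orbits. A multiplier of modulus one, or a tangency, would produce a nonzero bounded solution of the linearised equations. Both are therefore excluded. Volume preservation then makes each $\gamma_n$ a saddle.

By (7), the integral of $m$ over one cycle is $g_\Gamma+T'-T+o(1)$. The cycle lasts $2T_n+O(1)$, which gives $\bar m_n$. ∎

### 3.3 Restoring Forcing and Dissipation

**Proposition 7.** *Fix finitely many of the $\gamma_n$. For all small $\epsilon>0$, the four-site system (2) has hyperbolic periodic orbits converging to $\bar m_n\gamma_n$ as $\epsilon\to0$. They lie in one compact transitive set with dense periodic orbits.*

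*Proof.* Write $u=\rho p$ with $p$ on the sphere. Then

$$\dot\rho=\epsilon(m(p)-\rho),\qquad \dot p=\rho B(p)+O(\epsilon).$$

Take a compact interval $I\subset(0,\infty)$ containing all the chosen $\bar m_n$ in its interior. At $\epsilon=0$, the cylinder $I\times\gamma_n$ is normally hyperbolic. It therefore persists as a locally invariant manifold, together with its stable and unstable fibres, depending continuously on $\epsilon$ in $C^1$ [21].

On the perturbed cylinder, the return map is

$$\rho\mapsto\rho+\epsilon\,\mathrm{per}(\gamma_n)\,(\bar m_n/\rho-1)+o(\epsilon)\quad\text{in }C^1 .$$

It has a hyperbolic fixed point near $\bar m_n$ that attracts all of $I$. On compact pieces, the stable manifold of the resulting orbit is thus $C^1$-close to $I\times W^s(\gamma_n)$. Its unstable manifold is $C^1$-close to $\{\bar m_n\}\times W^u(\gamma_n)$.

The transverse intersections of Proposition 6 consequently persist. By the Birkhoff–Smale theorem [22], finitely many hyperbolic periodic orbits joined transversally in both directions lie in one transitive hyperbolic set with dense periodic orbits. ∎

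## 4 Unstable Periodic Orbits and Their Unstable Dimensions

In this section $\epsilon=0$ and $T=T_n$. Let $M_n(q)$ be the propagator of (5) over one cycle of $\gamma_n$, followed by $S^{-l_0}$. The propagator over four cycles is $M_n(q)^4$, and $|\det M_n(q)|=1$. Let $\nu_n(q)$ count the eigenvalues of $M_n(q)$ of modulus greater than one.

**Proposition 8.** *There are a constant $\ell\in(0,\infty)$ and finite unions of closed intervals $\mathcal K_n\subset[0,\pi/4]$, with complements of measure $o(1/n)$, such that the following holds. On $\mathcal K_n$, the matrix $M_n(q)$ has no eigenvalue of modulus one and $\nu_n\in\{2,3\}$. The subset where $\nu_n=3$ has measure $(\ell+o(1))/T_n$.*

### 4.1 Reduction for Long Waves

Near $O_\pm$, the adjoint of (5) over $W^u$ or $W^s$ has an invariant line field, spanned by a covector

$$\beta_q(z)=\bigl(O(|z|^2),\,O(|z|),\,1,\,O(|z|)\bigr).$$

Indeed, $\operatorname{Re}(\mu_l-\mu_2)>1$ for $l\ne2$ and small $q$. The line field is therefore the unstable, respectively stable, manifold of the projectivised adjoint system. It is analytic in $z,\bar z,q$, and the stated orders follow from the symmetry $z\mapsto-z$. At $q=0$, it annihilates the tangent spaces of $W^u$ or $W^s$.

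Along the passage we use the variables $Z=(\eta,\zeta_1,\zeta_2,\zeta_3)$, where

$$\zeta_1=v_1/z,\qquad \zeta_2=\beta_q(z)v/\tilde s,\qquad \zeta_3=v_3/\bar z .$$

We also write $\zeta_1=(1+i)(x-iy)$ and $\zeta_3=(1-i)(x+iy)$.

Near $O_\pm$, we have $v_0=\pm iq\eta$ and $v_2=0$ up to errors $O(\tilde s+|z|^2)|Z|$. The defect in the invariance equation for $\beta_q$ is divisible by $\tilde s$, and its odd components are $O(\tilde s|z|)$. Equations (5)–(7) therefore give

$$\dot Z=\bigl(\pm\mathcal A(q)+O(\tilde s+|z|^2)\bigr)Z. \tag{10}$$

In the remainder, the entries that feed $\zeta_2$ into the other variables are $O(\tilde s)$.

The matrix $\mathcal A$ has diagonal entries $\omega_l=\mu_l(q)-\mu_l(0)$, and its other nonzero entries lie in the $\eta$-column. Moreover,

$$\mathcal A(q)=iq\bigl(\mathcal A_1+O(q)\bigr),\qquad \mathcal A_1=\begin{pmatrix}3&0&0&0\\1+i&-2+i&0&0\\-2&0&1&0\\1-i&0&0&-2-i\end{pmatrix}.$$

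**Lemma 9.** *On a fixed complex disc about $q=0$, the matrix $M_n(q)$ is conjugate to*

$$Q_n^{-1}P_n\,e^{T\mathcal A}C_ne^{-T\mathcal A},$$

*where $P_n,Q_n,C_n$ are holomorphic and uniformly bounded. We have $|\det Q_n|\asymp e^{-2T}$, and the $\zeta_2$-columns of $P_n$ and $Q_n$ are $O(e^{-T/2})$.*

*At $q=0$ the three matrices converge as $n\to\infty$. The relation $P_\infty Z=Q_\infty Z'$ is equivalent to*

$$y=y'=0,\qquad x'=-x,\qquad \eta'=\eta+2x'. \tag{11}$$

*With $\zeta_2=-2t_1$, the relation $Z'=C_\infty Z$ is equivalent to*

$$\begin{gathered}\zeta_2'=2t_1,\qquad \eta'=\eta-2t_1,\\ x-t_1-y=(\chi-\sigma)(y-y'),\qquad x'+t_1-y'=(\chi+\sigma)(y-y').\end{gathered} \tag{12}$$

*Proof.* Take the disc so small that $\|\mathcal A\|\le1/4$. The orbit spends time $T+O(1)$ near each equilibrium. There the remainder in (10) is $O(e^{-2t}+e^{-2(T-t)})$, with $t$ measured from arrival. Variation of constants on each half of such a stretch writes the two propagators as $G_1e^{-T\mathcal A}G_0$ and $G_3e^{T\mathcal A}G_2$. The matrices $G_i^{\pm1}$ are bounded and holomorphic, and they converge at $q=0$.

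On the halves adjacent to $\Sigma^\pm$ we have $\tilde s=O(e^{-T})$. Hence $G_0^{-1}$ and $G_3$ preserve the $\zeta_2$-axis up to $O(e^{-T/2})$.

The transition between the two neighbourhoods along (4) takes bounded time and has bounded coefficients in the variables $(\eta,\zeta_1,mv_2-sv_0,\zeta_3)$. Together with $G_1$ and $G_2$, it defines $C_n$.

The transition along $\Gamma$, including the shift, is a matrix $G$ in the variables $(\eta,\zeta_1,\tilde s\zeta_2,\zeta_3)$, bounded and with bounded inverse. Let $\tilde s_\pm\asymp e^{-2T}$ be the values of $\tilde s$ on $\Sigma^\pm$, and set

$$P_n=G\operatorname{diag}(1,1,\tilde s_+,1)G_3,\qquad Q_n=\operatorname{diag}(1,1,\tilde s_-,1)G_0^{-1}.$$

This proves the first part.

At $q=0$, the equation $P_\infty Z=Q_\infty Z'$ describes a variation along $\Gamma$ tangent to both $W^u$ and $W^s$. Its asymptotic data are $(\eta,x,y)$ and $(\eta',x',y')$. By transversality the variation is $-x'\dot\Gamma$. By (6), $\eta$ changes by $-x'(\Phi(O_-)-\Phi(O_+))=2x'$. This is (11).

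Along (4), the variation of $(m,s)$ is a time delay $t_1$, which gives the first line of (12). For a real variation, the incoming $\log Y$ varies by $(1+i)(x-t_1-iy)$, so $\delta\alpha=x-t_1-y$. The outgoing $\log Y$ varies by $(1+i)(x'+t_1-iy')$. By Lemma 4, outgoing minus incoming equals $-(g_\alpha+i\psi_\alpha)\delta\alpha$. Using (8),

$$y-y'=e^gD\,\delta\alpha,\qquad x'+t_1-y'=e^{2g}\delta\alpha .$$

Since $\chi\pm\sigma=e^{\pm g}/D$, this is the second line of (12). It extends to complex variations by linearity. ∎

### 4.2 The Limiting Spectrum

The eigenvalues of $M_n(q)$ are the roots of

$$\mathcal D_n(\lambda,q)=\det\bigl(P_ne^{T\mathcal A}C_ne^{-T\mathcal A}-\lambda Q_n\bigr).$$

Put $q=\kappa/T$ and $h=i\kappa$. By Lemma 9 and Cauchy's estimates, $\mathcal D_n$ converges locally uniformly in $(\lambda,\kappa)$. We compute the limit.

Replacing $\mathcal A_1$ by $\mathcal A_1-3I$ does not change it. Define

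$$U_1\pm iU_2=e^{(5\pm i)h},\qquad V_1\pm iV_2=\frac{e^{(5\pm i)h}-1}{5\pm i},$$

$$U=U_1-U_2,\qquad V=V_1-V_2,\qquad \tilde U=U+2\sigma U_2,\qquad N=1+V+2\sigma V_2 .$$

One of the equations (11) reads $\lambda y=0$ and contributes a factor $\lambda$ to the determinant. The others require an initial state with $(x,y)=(t_0,0)$ to end at $(-\lambda t_0,0)$, with $\lambda\eta=\eta-2t_1+2\lambda t_0$. Propagating from both ends, we find the states just before and after $C_\infty$:

$$(x,y)=t_0(U_1,U_2)-\eta(V_1,V_2),$$
$$(x',y')=-\lambda t_0(U_1,U_2)-(\eta-2t_1)(V_1,V_2).$$

Take the difference and the sum of the last two equations in (12), and append the equation for $\eta$:

$$\begin{pmatrix}\tilde U(1+\lambda)&-2N&0\\ U(1-\lambda)-2\chi U_2(1+\lambda)&2V+4\chi V_2&-2V\\ -2\lambda&2&\lambda-1\end{pmatrix}\begin{pmatrix}t_0\\t_1\\\eta\end{pmatrix}=0 .$$

These eliminations change the determinant only by nonzero constants and powers of $e^h$. Up to such factors, the limit of $\mathcal D_n$ is $\lambda p(\lambda)$, where

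$$p(\lambda)=\mathsf a(\lambda-1)^2+\mathsf b(\lambda^2-1)+\mathsf c(\lambda+1)^2,$$

$$\mathsf a=N(U-V),\qquad \mathsf b=2\chi(NU_2-\tilde UV_2),\qquad \mathsf c=V(N-\tilde U).$$

**Lemma 10.** *For $\kappa>0$, the polynomial $p$ has at most one root in the closed unit disc. For small $\kappa>0$ it has none. As $\kappa\to\infty$, its middle coefficient has modulus $\asymp e^{2\kappa}$ and the other two are $O(e^\kappa)$.*

*Proof.* We have $U_1=e^{5h}\cosh\kappa$ and $U_2=ie^{5h}\sinh\kappa$. Also

$$26V_1=5(U_1-1)+U_2,\qquad 26V_2=5U_2-U_1+1.$$

Substitution gives

$$13e^{-5h}(\mathsf a+\mathsf c)=13\cosh\kappa+\sigma(\cosh\kappa-\cos5\kappa)-i\bigl[(13-5\sigma)\sinh\kappa+\sigma\sin5\kappa\bigr],$$

$$-13e^{-5h}\mathsf b/\chi=\cosh\kappa-\cos5\kappa-i\bigl[21\sinh\kappa+\sin5\kappa\bigr].$$

Since $0<\sigma<1$ and $|\sin5\kappa|\le5\sinh\kappa$, both numbers lie in the open fourth quadrant. Therefore $|\mathsf a-\mathsf b+\mathsf c|>|\mathsf a+\mathsf b+\mathsf c|$. The constant coefficient of $p$ thus exceeds the leading one in modulus, which proves the first claim.

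The same formulas show that $\mathsf b$ and $\mathsf a+\mathsf c$ are $O(e^\kappa)$. On the other hand,

$$169\,\mathsf a=(10U_1-11U_2+3)\bigl(10+\sigma+(3-\sigma)U_1+(5\sigma-2)U_2\bigr)$$

has modulus $\asymp e^{2\kappa}$. The middle coefficient is $2(\mathsf c-\mathsf a)$, so the last claim follows.

For small $h$, up to $O(h^3)$,

$$U=1+4h+7h^2,\qquad U_2=h+5h^2,\qquad V=h+2h^2,\qquad V_2=h^2/2.$$

With $(\lambda-1)/(\lambda+1)=h\Omega$, the equation $p=0$ becomes

$$\Omega^2+2\chi\Omega-(3+2\sigma)+3\chi h(\Omega-\Omega_*)+O(h^2)=0,\qquad \Omega_*=\frac{5\sigma-1}{3\chi}.$$

By (9), the unperturbed quadratic at $\Omega_*$ is at most $\frac{16}9+\frac43\sigma-\frac{11}3<0$. So $\Omega_*$ lies between its two real roots $\Omega_0$. Both perturbed roots satisfy

$$\operatorname{Re}(h\Omega)=\frac{3\chi(\Omega_0-\Omega_*)}{2(\Omega_0+\chi)}\kappa^2+O(\kappa^3)>0,$$

which means $|\lambda|>1$. ∎

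Let $\ell$ be the measure of the set of $\kappa>0$ for which $p$ has no root in the closed unit disc. Lemma 10 gives $0<\ell<\infty$.

A root on the unit circle forces the resultant of $p$ and its conjugate reciprocal polynomial to vanish. This resultant is real analytic in $\kappa$ and nonzero for small $\kappa>0$. Such roots therefore occur only at isolated values of $\kappa$.

### 4.3 Proof of Proposition 8

By Rouché's theorem, a quartic has two roots inside the unit circle and two outside whenever its $\lambda^2$-coefficient exceeds in modulus the sum of the moduli of the other coefficients. We treat three ranges of $q$, with $q_0$ small and $\kappa_0$ large.

**Range $\kappa_0/T\le q\le q_0$.** The eigenvalues of $\mathcal A_1$ are distinct, so $\mathcal A(q)$ has a holomorphic eigenbasis containing the $\zeta_2$-axis. In this basis, the Cauchy–Binet formula writes the coefficient of $\lambda^{4-j}$ in $\mathcal D_n$ as

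$$\sum_{|I|=|K|=j}d_{IK}(q)\,e^{T(\omega_I-\omega_K)},\qquad \omega_I=\sum_{l\in I}\omega_l .$$

Each $d_{IK}$ is bounded and holomorphic. It contains as a factor the determinant formed by the columns $I$ of $P_n$ and the columns of $Q_n$ outside $K$. By Lemma 9, terms with $2\in I$ or $2\notin K$ are $O(e^{-T/4})$ for small $q_0$.

The real parts of $\omega_0,\dots,\omega_3$ are $0,-q,0,q$, up to $O(q^2)$. Among the remaining terms, only $I=\{0,3\}$, $K=\{1,2\}$ has growth rate $2q+O(q^2)$. All the others have rate at most $q+O(q^2)$. The leading exponent is

$$\omega_I-\omega_K=2(1-i)(e^{iq}-1).$$

The coefficient $d_{IK}(0)$ of this term has a nonzero limit. Otherwise the middle coefficient of $p$ would be $O(e^\kappa)$, contrary to Lemma 10. For small $q_0$, this $d_{IK}$ is thus bounded away from zero on $[0,q_0]$. Its term dominates when $\kappa_0$ and $n$ are large, and so $\nu_n=2$.

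**Range $q_0\le q\le\pi/4$.** Let $c_j(q)$ be the trace of the $j$-th exterior power of $M_n(q)$. Put $\varrho=\cos2q_0<1$, and divide $v_1$ and $v_3$ by $|z|^\varrho$ during the passage. Near $O_\pm$, the matrix (5) becomes

$$\pm\operatorname{diag}(\mu_0,\mu_1-\varrho,\mu_2,\mu_3-\varrho)+O(\tilde s+|z|^{1-\varrho}).$$

The remainder has bounded integral. The rest of the cycle has bounded duration and bounded coefficients. Gronwall's inequality on exterior powers gives $|c_j|\le Ce^{Tr_j}$, where $r_j$ is the difference between the largest and smallest sums of $j$ of the diagonal real parts.

Up to a common constant, these real parts are

$$\pm\cos q-\tfrac12d,\qquad \pm\sin q+\tfrac12d,\qquad d=2\cos2q-\varrho,\quad |d|\le\varrho .$$

Hence $r_2=2(\cos q+\sin q)$, while

$$r_1=r_3\le\max(2\cos q,\ \cos q+\sin q+\varrho)<r_2 .$$

The extreme pairs, $\{0,3\}$ and $\{1,2\}$, are unique, so they remain extreme for nearby complex $q$. The holomorphic functions

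$$f_n(q)=c_2(q)\exp\bigl(-2T(1-i)e^{iq}\bigr)$$

are therefore uniformly bounded on a connected complex neighbourhood of $[q_0,\pi/4]$.

The first range, together with $|\det Q_n|\asymp e^{-2T}$, bounds $|f_n(q_0)|$ from below. By the theorems of Montel and Hurwitz, $|f_n(q)|\ge C^{-1}\prod_i|q-q_{n,i}|$ on the interval, with a bounded number of factors. Thus $|c_2|>2+|c_1|+|c_3|$ outside a set whose measure is exponentially small in $T$. Off that set, $\nu_n=2$.

**Range $0\le q\le\kappa_0/T$.** Away from the finitely many exceptional $\kappa$, Hurwitz's theorem shows that, for large $n$, the polynomials $\mathcal D_n$ and $\lambda p$ have equally many roots in the unit disc and none on its boundary. By Lemma 10, this gives $\nu_n=3$ on a set of $q$ of measure $(\ell+o(1))/T$. It gives $\nu_n=2$ on the rest, apart from a set of measure $o(1/T)$.

Finally, the set of $q$ with no eigenvalue on the unit circle is open, and $\nu_n$ is locally constant on it. We obtain $\mathcal K_n$ by approximation from inside. ∎

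## 5 Unstable Dimension Variability and Finite-Time Lyapunov Exponents

*Proof of Theorem 1.* Set $a=\ell/\pi^2$. Choose $n_0$ so large that the errors in Propositions 6 and 8 contribute less than $\delta/2n$ to each estimate for $n\ge n_0$.

Apply Proposition 7 to $n_0\le n\le n_1$, repeat the four sites around the lattice, and multiply by $F$. This gives $\Lambda$ and the orbits $\gamma_n^F$. The energy estimate follows from $\sqrt{2E/J}=F\rho$.

As $\epsilon\to0$, the Bloch multipliers along $\gamma_n^F$ converge to those along $\gamma_n$, uniformly in $q$. On the compact set $\mathcal K_n$, they therefore stay a fixed distance from the unit circle for $F\ge F_0$, and $\nu_n(q)$ of them lie outside it. The threshold $F_0$ does not depend on $J$.

The sectors $q$ and $-q$ are complex conjugate. There are $J/4$ sectors, equally spaced by $2\pi/J$, and each has dimension four. Summing over them gives

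$$\frac{\mathrm{UD}(\gamma_n^F)}J=\frac12+\frac{\ell}{\pi T_n}+o(1/n)+O_n(1/J).$$

Since $T_n\sim\pi n$, a sufficiently large $J_0$ completes the proof. ∎

*Proof of Theorem 2.* Take $\delta=a/4$ and $n_1=2n_0$. The preceding count used only multipliers a fixed distance from the unit circle, and the periods in the time of (1) are of order $1/F$. Hence there is $c_*>0$, independent of $F$ and $J$, such that:

- the orbit $\gamma_{n_0}^F$ has at least $J\left(\frac12+\frac{3a}{4n_0}\right)$ exponents greater than $2c_*F$;
- the orbit $\gamma_{n_1}^F$ has at most $J\left(\frac12+\frac{5a}{8n_0}\right)$ exponents greater than or equal to $-2c_*F$.

Let $\mathcal J$ consist of the indices between these two counts. There are at least $aJ/8n_0$ of them. With $c=\min(c_*,a/8n_0)$, this gives the gap in part 1. The unstable dimension is constant on a transitive hyperbolic set, so $\Lambda$ is not hyperbolic in $\mathbb R^J$.

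On a periodic orbit, the FTLEs converge to the Lyapunov exponents as $\tau\to\infty$. For fixed $\tau$, they are continuous in the initial point. For every large $\tau$, each of the two conditions in part 2 therefore holds on a nonempty open subset of $\Lambda$. A dense forward orbit visits both subsets at arbitrarily late times. ∎

## 6 Conclusions

Three features observed numerically in [13] hold rigorously for the strongly forced L96 model: UDV, persistent sign changes of many FTLEs, and the growth of the unstable dimension with energy along a family of UPOs. The first two are extensive in the system size. The third has a simple mechanism here. An orbit that lingers for a time $T$ near the uniform states has amplitude of order $F/T$, and it has an extra band of unstable long waves of width of order $1/T$.

The results have limits. The thresholds $F_0$ and $J_0$ are not explicit, $J$ must be divisible by four, and the case $J=20$, $F=5$ is not covered. As a compact invariant set, $\Lambda$ lies in the global attractor, but whether it lies in the support of a physical measure remains open. We also do not prove that the periodic orbits of each unstable dimension are separately dense, which is the property called hetero-chaos in [12].

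## Appendix A. The Heteroclinic Connection

We prove Lemma 3. Apart from $m,s,z,R,S,W^u,W^s$, the notation is local to this appendix. Put

$$x=-m,\qquad w=-\sqrt2s,\qquad P+iQ=\sqrt2(1-i)z^2,\qquad r^2=|P+iQ|=1-x^2-\tfrac12w^2 .$$

Then (3) becomes

$$\dot x=h:=1-x^2-\tfrac32w^2,\qquad \dot w=2xw-2P,$$
$$\dot P=2x(Q-P)+2wr^2,\qquad \dot Q=-2x(P+Q).$$

The quadratic form $k=5xw-2P-Q$ satisfies

$$\dot k=2xk+f,\qquad f=wh-4w^3 .$$

On $(x,w,k)$, the shift $S$ acts as $(x,-w,-k)$ and the reversor $R$ as $(-x,-w,k)$.

### A.1 Barriers

Define two functions on $[0,1]$. For $x\le0.3$, let $\bar k=0.33-0.2x+0.3x^2$ and $\bar w=1.15x$. For larger $x$, interpolate the table linearly. Thus $\bar w=1.15x$ up to $x=0.51$.

| $x$ | .30 | .42 | .46 | .49 | .51 | .53 | .56 | .61 | 1 |
|---|---|---|---|---|---|---|---|---|---|
| $\bar k$ | .297 | .297 | .281 | .245 | .200 | .155 | .116 | .080 | 0 |
| $\bar w$ | .345 | .483 | .529 | .5635 | .5865 | .545 | .495 | .425 | 0 |
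| $d$ | 0 | .4 | 1.2 | 2.25 | 2.25 | 1.3 | .72 | 8/39 | |
| $d_*$ | −.36 | −.05 | .38 | 1.12 | 2.11 | 1.23 | .62 | .17 | |

Here $d=-\bar k'$ is listed for the interval to the right of each node. The last row is $-(f+2x\bar k)/h$ at $w=\bar w$, rounded up. By concavity on each interval, $h>0$ when $|w|\le\bar w(x)$ and $x<1$.

We claim that, at points with $0\le x<1$ and $h\ge0$:

- **(B1)** if $k=\bar k$ and $w\le\bar w$, then $k-\bar k$ has positive time derivative;
- **(B2)** if $k\le\bar k$, then $w<\bar w$ for $x\ge0.51$, and $w-\bar w$ has negative time derivative wherever it vanishes.

At nodes, derivatives are one-sided. The shift gives the same statements for $(-w,-k)$.

*Proof of (B1).* The derivative is $\Psi=2x\bar k+(w+d)h-4w^3$. It is positive for $-d\le w\le0$. For $w<-d$, we use $\min_{v\ge0}(4v^3-v)>-0.1925$ to obtain

$$\Psi\ge2x\bar k+(1-x^2)(d-0.1925)>0 .$$

The last inequality follows from $\bar k\ge0.297$ and $d=0.2-0.6x$ on $[0,0.3]$, from $\bar k=0.297$ on $[0.3,0.42]$, and from $d>0.2$ beyond.

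For $w\ge0$, the function $\Psi$ is concave in $w$, so it suffices to take $w=\bar w$. If $x\le0.3$, then $f\ge0$ and $\Psi>0$. At each node below 1, both adjacent values of $d$ exceed $d_*$, so $\Psi>0$ there. On the intervals up to $0.61$, the second derivative along $w=\bar w$ is

$$-6d-2\bar w-4x\bar w'-(33\bar w+3d)\bar w'^2<0 .$$

On the last interval, $\Psi/(1-x)$ is increasing. ∎

*Proof of (B2).* On $w=1.15x$, the inequality $\dot w\ge1.15h$ would give $P\le-0.575+2.866x^2$. Since $4Q-3P\le5r^2$, it would follow that

$$k\ge5.75x^2-2.75P-1.25r^2\ge0.33125-0.055x^2>\bar k .$$

For $x\ge0.51$ and $w\ge\bar w$,

$$k-\bar k\ge5x\bar w-\sqrt5\,(1-x^2-\tfrac12\bar w^2)-\bar k .$$

The right side exceeds $0.009$ at the four nodes from $0.51$ to $0.61$, and it vanishes at $1$. It is concave on each interval because $-3\le\bar w'\le-1$. Hence it is positive for $x<1$. ∎

### A.2 Existence

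We use Ważewski's shooting principle. On the circle $\operatorname{Fix}R=\{x=w=0\}$, take an arc along which $k$ increases from $-0.33$ to $0.33$. By (B2), orbits from this arc satisfy $|w|\le\bar w$ for as long as $|k|\le\bar k$.

By (B1), the initial points whose orbits first reach $k=\bar k$ form an open set, and so do those whose orbits first reach $k=-\bar k$. Each set contains an endpoint of the arc. The remaining points therefore form a nonempty closed set, and their orbits have $x\to1$.

Let $\Gamma_0$ be the orbit of the first remaining point along the arc. It lies in $W^s$, and by reversibility in $W^u$.

### A.3 The Manifolds Do Not Coincide

The manifolds are analytic, so it remains to exclude local coincidence along $\Gamma_0$. Suppose they coincide there.

On either manifold near its equilibrium, $w=O(r^2)$ and $k=O(r^4)$, whereas $\bar k(|x|)\asymp r^2$. The inequalities $h>0$ and $|k|<\bar k(|x|)$ therefore persist on nearby heteroclinic orbits.

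These orbits cut $\{x=0\}$ in an $R$-invariant arc. By the choice of $\Gamma_0$, this arc is not contained in $\operatorname{Fix}R$. So $R$ reverses it, and $w$ changes sign along it. Parametrise the orbits of $W^u$ as $\Gamma_\phi$, $\phi\in\mathbb R/2\pi\mathbb Z$, so that $w>0$ at $x=0$ for small $\phi>0$.

Call $\Gamma_\phi$ *admissible* if it lies in $W^s$, satisfies $h>0$ and $w>-\bar w(|x|)$ throughout, and obeys

$$k>-\bar k(x)\ \ (x\ge0),\qquad k<\bar k(-x)\ \ (x\le0),\qquad |k|<\bar k(|x|)\ \ (|x|\ge0.51).$$

By (B2), small $\phi>0$ give admissible orbits. Let $(0,\phi_*)$ be the maximal interval of admissibility. We prove the following in A.4.

**Claim.** *On admissible orbits, $h$ has a uniform positive lower bound in $|x|\le0.51$.*

For $|x|\ge0.51$, (B2) gives $|w|<\bar w(|x|)$. With the claim, this shows that $\Gamma_{\phi_*}$ is heteroclinic with $h>0$, and it satisfies the weak forms of the other inequalities. By (B1), (B2) and the symmetries, these are strict, except possibly that $w=0$ at $x=0$. By analyticity, the orbits near $\Gamma_{\phi_*}$ also lie in $W^s$. Maximality therefore forces $w=0$ at $x=0$.

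The trace on $\{x=0\}$ of the orbits with $0\le\phi\le\phi_*$, together with its $R$-image, is thus a simple closed curve. Its points lie on distinct orbits of $W^u$, so it runs once through the circle of these orbits. Hence $z$ winds once around zero along it. But $R$ preserves $z$, so the windings of the two halves cancel. This contradiction proves Lemma 3.

### A.4 Proof of the Claim

Suppose the claim fails. Admissibility is invariant under $SR$, so we may take admissible orbits with points at which $0\le x\le0.51$ and $h\to0$. Place these points at $t=0$ and pass to a limit orbit.

On the limit orbit, $h\ge0$ always, and $k\ge-0.33$ for $t\ge0$. At $t=0$ we have $h=\dot h=0$, and hence $\dot w=0$. Denoting values at $t=0$ by a star,

$$w_*=\sqrt{\tfrac23(1-x_*^2)}\in[0.7023,0.817],\qquad k_*=w_*\left(3x_*\pm\sqrt{(2-5x_*^2)/3}\right).$$

**A lower bound on $w$.** For $0.49\le w\le0.817$, we use $|Q|\le1-w^2/2$ and minimise over $x$:

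$$\ddot w=-2w-w^3+6x^2w-4xQ\ge-\left(\frac2{3w}+\frac43w+\frac76w^3\right)>-2.6 .$$

Therefore

$$w(t)\ge w_*-1.3t^2\ge0.494\qquad(|t|\le0.4). \tag{A1}$$

**An upper bound on $k$.** On the approximating orbits, $d(wr^2)/dx=-2P\in[-2,2]$, and $w_*^3>0.346$. So, for $x\ge0$ and $t\le0$, the variable $w$ can be negative only where $x\le0.34$. There $w\ge-0.391$. In all cases $w>-w_c$, where $w_c=\sqrt{(1-x^2)/5.5}\in[0.366,0.427]$. Consequently

$$f+1.5w^2=0.375h+5.5(w-0.375)(w_c^2-w^2)\le0.4h .$$

Indeed, the last product is positive only between $0.375$ and $w_c$. There it is below $0.004$, while $h>0.5$.

Put $V=(1-x^2)k$ and $\beta=3xk/(1-x^2)$. Then

$$\dot V=(1-x^2)(f+\beta w^2).$$

As long as $V\le0.33+0.4x$, we have $\beta<1.493$, and hence $\dot V\le0.4\dot x$. The bound on $V$ holds at $x=0$, so it persists. In the limit,

$$k\le K(x):=\frac{0.33+0.4x}{1-x^2} \tag{A2}$$

at $t=0$, and at all earlier times when $x>0$.

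**Case $x_*\le1/4$.** Here $w_*\ge0.79$. The plus sign would give $k_*>0.59>K(1/4)$, so the minus sign holds and $k_*\le0$.

By (A1) and $f\le w-5.5w^3$, we have $f\le-1.47$ on $[0,0.2]$ and $f\le-1$ on $[0.2,0.3]$. Thus $k$ stays nonpositive, $\dot k\le f$, and $k(0.3)\le-0.394$. This contradicts $k\ge-0.33$.

**Case $x_*=1/4+y$, with $0<y\le0.26$.** Bounding concave and convex functions by their chords and tangents gives

$$w_*\ge0.7905-0.34y,\qquad k_*\ge3.55y(0.79-0.34y),$$
$$K(x_*)\le0.46+1.01y,\qquad \frac{3x_*K(x_*)}{1-x_*^2}\le\beta_*:=0.37+4.33y .$$

By (A1), the mean of $w$ over $[-0.4,0]$ is at least $0.72-0.34y$. By Jensen's inequality, $x$ increases by less than $0.17$ on this interval. So $x>0$ there, and (A2) applies.

Since $(w-0.4)h\le(w-0.4)(1-1.5w^2)<0.1$, we obtain on $[-0.4,0]$

$$\frac d{dt}(0.33+0.4x-V)\ge(1-x_*^2)\bigl[w^2(4w-\beta_*)-0.1\bigr].$$

The bracket is positive, increasing and convex for $w\ge0.494$. Integration and Jensen's inequality give

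$$K(x_*)-k_*\ge0.4\bigl[(0.72-0.34y)^2(2.51-5.69y)-0.1\bigr].$$

Inserting the bounds on $K(x_*)$ and $k_*$ yields $0\ge0.02+0.12y-0.27y^3$. This is false for $0<y\le0.26$, which proves the claim. ∎
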